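# Cyclic 2-isometries with subnormal Cauchy dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavan, Ghara and Reza asked for which measures $\mu$ on the circle the shift on the Dirichlet-type space $D(\mu)$ has a subnormal Cauchy dual. We prove that this happens exactly when $\mu$ is carried by two antipodal points, or has a strictly positive rational density satisfying finitely many explicit conditions. In particular, the antipodal conjecture of Khasnis and Sholapurkar holds for all finitely supported measures. We also construct a new family of absolutely continuous measures with subnormal Cauchy dual.

## 1. Introduction

Let $m$ and $dA$ be arc length and area, normalized so that $\mathbb T$ and $\mathbb D$ have mass one. For a finite positive measure $\mu$ on $\mathbb T$, put $\hat\mu(k)=\int\bar\zeta^k\,d\mu$. Richter's space $D(\mu)\subset H^2$ is the completion of the polynomials for the inner product
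$$\langle z^i,z^j\rangle=\delta_{ij}+\min(i,j)\,\hat\mu(j-i).\tag{1}$$
The operator $T=M_z$ on $D(\mu)$ is a 2-isometry: $T^{*2}T^2-2T^*T+I=0$. Its *Cauchy dual* is $S=T(T^*T)^{-1}$. Up to a unitary summand, every cyclic 2-isometry is such a $T$ [R, Sh]. The Cauchy dual subnormality problem for cyclic 2-isometries therefore reads as follows.

**Problem** [CGR]. Classify the measures $\mu$ for which $S$ is subnormal.

### Previous results

- $S$ is subnormal if $\mu$ is a multiple of $m$ [At], a point mass [BS, CGR], or carried by two antipodal points [CGR, Theorem 2.4].
- Anand, Chavan, Jabłoński and Stochel found 2-isometries, and later cyclic ones, whose Cauchy dual is not subnormal [ACJS1, ACJS2].
- For finitely supported $\mu$, [CGR] gives a criterion by infinitely many matrix inequalities, under a simple-pole hypothesis.
- Khasnis and Sholapurkar [KS] posed the finitely supported case as a separate problem. They showed by computer that $\delta_1+\delta_i$ fails, and conjectured that only antipodal supports work. As I recall, later work with Phatak treats unit masses at two non-antipodal points and at three equally spaced points.

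### New results

Write $z^*=1/\bar z$ and $f^\#(z)=\overline{f(z^*)}$. Set
$$F(z)=\frac12\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad g_i(z)=z^i+\sum_{j\ge1}\min(i,j)\hat\mu(j-i)z^j\qquad(z\in\mathbb D).$$
Wherever meromorphic continuation defines both $F$ and $F^\#$, put
$$w=F+F^\#,\qquad \kappa=\frac{1-w-zF'}{zw}.$$

**Theorem 1.** *$S$ is subnormal if and only if one of the following holds.*

**(A)** *$\mu$ is carried by $\{\zeta,-\zeta\}$ for some $\zeta\in\mathbb T$.*

**(B)** *$F$ is rational of some degree $d\ge0$, has no pole on $\mathbb T$, and $w>0$ on $\mathbb T$, so that $\mu=wm$. Moreover:*

- **(B1)** *every pole of $\kappa$ in $\mathbb D$ is simple, with real residue greater than $-1$;*
- **(B2)** *the weight $W(z)=w(1)^{-1}\exp\big(2\operatorname{Re}\int_1^z\kappa\big)$ on $\mathbb D$ satisfies*
$$\int_{\mathbb D}g_i\,\overline{g_j}\,W\,dA=\delta_{ij}+\min(i,j)\hat\mu(j-i)\qquad(0\le i,j<d).$$

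*In case (B), $S$ is unitarily equivalent to $M_z$ on the closure of the polynomials in $L^2(W\,dA)$.*

**Corollary 2.** *If $\mu$ has a nonzero singular part, in particular if it is nonzero and finitely supported, then $S$ is subnormal if and only if (A) holds. If $\mu$ has a density that is not rational, or is a nonconstant trigonometric polynomial, then $S$ is not subnormal.*

**Corollary 3.** *For all $0<a<p<1$ there is $c>0$ such that $S$ is subnormal for*
$$d\mu=c\,\frac{|z-a|^2}{|z-p|^2}\,dm.$$

Degree $d=0$ gives the multiples of $m$, and degree one is made explicit in Section 6. For $d\ge2$ the theorem gives a finite test for each measure. I do not determine whether any measure of degree $d\ge2$ passes it.

### Method

The problem asks when the inverse of the matrix (1) is a moment matrix. Tian [T] asks the analogous question for inverses of bilinear operator pencils. His idea is to compare exponential decay rates of moments, which forces exact spectral relations, and then to use cyclicity to reach a finite-rank identity.

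Our proof also compares decay rates. This turns the moment identity into a differential equation for the representing measure, and that equation forces $F$ to be rational. The geometric-mean step in Lemma 7 parallels Tian's proof that $(I+mA+nB)^{-1}$ is a moment family only if $AB=BA$. No result of [T] is assumed.

## 2. The moment identity

We have $D(\mu)=\mathbb C\oplus zD(\mu)$, $S^*T=I$ and $S^*1=0$. Thus $S^*$ is the backward shift, and $\langle f,S^n1\rangle=\hat f(n)$. In particular, $1$ is cyclic for the contraction $S$.

Define the injective map $Gf=\sum_j\langle f,z^j\rangle z^j$, so that $Gz^i=g_i$. Give $\mathcal H=G\,D(\mu)$ the norm that makes $G$ unitary. It is a space of holomorphic functions on $\mathbb D$ with bounded point evaluations.

We have $GS^n1=z^n$. So the polynomials are dense in $\mathcal H$, and $G$ carries $S$ to $M_z$. It carries $T^*$ to the backward shift. For polynomials $g$,
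$$\langle Gf,g\rangle_{\mathcal H}=\langle f,g\rangle_{H^2}.\tag{2}$$
Since $\|T^n\|^2=O(n)$, a Neumann series in $T^*$ shows that $\mathcal H$ is invariant under $g\mapsto(g-g(x))/(z-x)$ for $x\in\mathbb D$.

For $f$ holomorphic near $\overline{\mathbb D}$, a check on monomials gives
$$Gf=f+zFf'+z\big(P_+(F^\#f)\big)'.\tag{3}$$
Here $P_+$ keeps the nonnegative powers in the Laurent series just outside $\mathbb T$. The function $P_+(F^\#f)$ is holomorphic on every disc $|z|<R$, $R>1$, on which $f$ is. It is rational if $f$ is. Taking $f=z$ shows that $F\in\mathcal H$.

By Bram's model for cyclic subnormal operators [C], $S$ is subnormal if and only if some probability measure $\nu$ on $\overline{\mathbb D}$ satisfies $\|g\|_{\mathcal H}^2=\int|g|^2d\nu$ for all polynomials $g$.

Suppose this holds, and that $\mu=w_0m$ with $w_0>0$ a.e. We claim that $\nu(\mathbb T)=0$. By (1), for polynomials $f$,
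$$\|f\|^2=\|f\|_{H^2}^2+\sum_{j\ge1}\int|S^{*j}f|^2d\mu.$$
If $\|f\|\le1$, some $g=S^{*j}f$ with $1\le j\le n$ has $\int|g|^2d\mu\le1/n$. Hence, for every $\varepsilon>0$,
$$|\hat f(n)|\le\int|g|\,dm\le(n\varepsilon)^{-1/2}+m\{w_0<\varepsilon\}^{1/2}.$$
It follows that $\nu(\mathbb T)=\lim\|S^n1\|^2=0$.

Consequently $\mathcal H$ is isometrically contained in $L^2(\nu)$, and $F\in L^2(\nu)$. Put
$$k_x(z)=\frac z{(x-z)^2},\qquad l_x(z)=\frac1{x-z}+F(z)k_x(z),\qquad E_x=l_x+F^\#(x)k_x.$$
For $|x|>1$, formula (3) gives $G\big(1/(x-z)\big)=E_x$. So (2) yields, for every entire function $q$,
$$\int E_x(z)\,q(\bar z)\,d\nu(z)=\int\frac{q(\bar z)}{x-z}\,dm(z)=\frac{q(1/x)}x\qquad(|x|>1).\tag{4}$$

## 3. Singular parts and boundary zeros

**Proposition 4.** *Suppose $S$ is subnormal and (A) fails. Then $\mu=|O|^2m$ for an outer function $O\in H^2$. If $F$ is also meromorphic near $\overline{\mathbb D}$, then it has no pole on $\mathbb T$, and $w>0$ on $\mathbb T$.*

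*Proof.* Put $\Delta=T^*T-I$, $R=(I+\Delta)^{-1}$ and $\Theta=I-R=I-S^*S$. By (1), $\langle\Delta f,f\rangle=\int|f|^2d\mu$ for polynomials $f$.

Regard $J=\Delta^{1/2}$ as a map into $\mathcal E=\overline{\operatorname{ran}}\,\Delta$. We identify $\mathcal E$ with the closure of the polynomials in $L^2(\mu)$. Then $JT=UJ$, where $U=M_z$ is an isometry with cyclic vector $e=J1$.

Multiplying $TRT^*=I-1\otimes1$ by $J$ and $J^*$ gives, on $\mathcal E$,
$$\Delta-U\Theta U^*=e\otimes e.\tag{5}$$
The essential norm $t$ of $\Delta$ therefore satisfies $t\le t/(1+t)$. So $\Delta$ and $\Theta$ are compact.

Let $S_1=R^{1/2}UR^{1/2}$ on $\mathcal E$. Then $\Theta^{1/2}S=S_1\Theta^{1/2}$ and
$$\|\Theta^{1/2}g(S)1\|^2=\int|g|^2(1-|z|^2)\,d\nu.$$
Thus $S_1$ is subnormal. The inequality $S_1^*S_1\ge S_1S_1^*$ says that
$$C:=I-UU^*+U\Theta U^*-U^*\Theta U\ge0.\tag{6}$$

Let $\Pi$ project onto the unitary part of $U$, and put $\Theta_0=\Pi\Theta\Pi$. By (6), $U^*\Theta_0U\le U\Theta_0U^*$. Two comparable, unitarily equivalent, positive compact operators are equal: compare their top eigenspaces and induct. Hence $\Pi C\Pi=0$, and so $C\Pi=0$.

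For $Y=(I-\Pi)\Theta\Pi$ this gives $UYU^*=U^*YU$, whence $Y=U^{*2n}YU^{2n}$ for all $n$. Since $Y$ is compact and $U^{*n}(I-\Pi)\to0$ strongly, $Y=0$. Thus $\Pi$ commutes with $\Theta$ and $\Delta$, and by (5) with $e\otimes e$. As $e$ is cyclic, $\Pi$ is $0$ or $I$.

If $\Pi=I$, then $C=0$. So $U^2$ commutes with $\Theta$, and by (5) with $e\otimes e$. Then $z^2$ is constant $\mu$-a.e., which is (A).

Hence $U$ is a cyclic unilateral shift. We may take $\mathcal E=H^2$, with $e=O$ outer and $Jf=Of$. This proves the first assertion.

Now let $F$ be meromorphic near $\overline{\mathbb D}$. A pole on $\mathbb T$ would give an atom of $\mu$, so there is none. Thus $w$ is real analytic on $\mathbb T$, and $O$ is holomorphic across $\mathbb T$.

From $U^*CU\ge0$ we get $U^{*2}\Theta U^2\le\Theta$. Therefore
$$\|J^*z^2\xi\|\le\|T\|\,\|J^*\xi\|\qquad(\xi\in H^2).$$
Suppose $O(\zeta)=0$ with $\zeta\in\mathbb T$, and take $\xi=1/(1-\bar\lambda z)$. Then $\|J^*\xi\|\le|O(\lambda)|(1-|\lambda|^2)^{-1/2}$, which tends to $0$ as $\lambda\to\zeta$ radially. Since $\xi-\bar\lambda^2z^2\xi=1+\bar\lambda z$, we obtain $J^*(1+\bar\zeta z)=0$. But $J^*$ is injective. ∎

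**Throughout Sections 4 and 5, $S$ is subnormal and (A) fails.** Thus $\nu$ is carried by $\mathbb D$, and (4) holds.

## 4. A differential equation for $\nu$

Write $\partial=\partial/\partial z$ and
$$L\varphi=\varphi+zF\,\partial\varphi+z\,\partial(F^\#\varphi).$$
Call a domain $\Omega\supset\{|x|>1\}$ *admissible* if $\Omega\cap\mathbb D$ is nonempty and connected, $F^\#$ continues meromorphically to $\Omega$, and
$$\int L\varphi\,d\nu=\int\varphi\,dm\tag{7}$$
for all $\varphi\in C_c^\infty(\Omega)$ such that $F^\#\varphi$ is smooth.

In that case $F$ continues to the reflected domain. Also $w\not\equiv0$, since $w=|O|^2$ a.e. on $\Omega\cap\mathbb T$. Let $\Sigma$ consist of $0$ and the zeros and poles of $w$.

**Lemma 5.** *Let $\Omega$ be admissible. On $(\Omega\cap\mathbb D)\setminus\Sigma$ we have $\nu=|h|^2dA$, where $h$ is a multivalued solution of $h'=\kappa h$. It continues across an arc of $\mathbb T$, with $hh^\#w=1$. At a pole $p\ne0$ of $w$ in $\Omega\cap\mathbb D$, $h$ is holomorphic and nonzero, and $\nu\{p\}=0$.*

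*Proof.* Every local solution of $h'=\kappa h$ satisfies
$$h\,L\varphi=\partial(zwh\varphi).\tag{8}$$
On a small disc in $(\Omega\cap\mathbb D)\setminus\Sigma$, equation (7) therefore says $\partial(\nu/h)=0$. By Weyl's lemma, $\nu/|h|^2$ is an antiholomorphic function. Being real, it is a constant $c$.

Near a point of $(\Omega\cap\mathbb T)\setminus\Sigma$, Stokes' theorem gives $\int L\varphi\,d\nu=c\int w|h|^2\varphi\,dm$. So $cw|h|^2=1$ on an arc. Normalize $c=1$ and continue $h$ analytically.

At $p$ the function $\kappa$ is holomorphic. For $\varphi$ supported near $p$, (7) and (8) give $\nu\{p\}L\varphi(p)=0$. If the pole has order $j$, take $\varphi=(z-p)^{j+1}$ near $p$. Then $L\varphi(p)\ne0$. ∎

Suppose $h$ is locally holomorphic and zero-free on a punctured disc about $a\in\mathbb D$. Since $|h|$ is single-valued, $h$ is a real power of $z-a$ times a Laurent series. Square integrability then forces
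$$h=(z-a)^{\gamma-1}h_0,\qquad\gamma>0,\quad h_0\text{ holomorphic},\quad h_0(a)\ne0.\tag{9}$$
Put $\psi=zh$, so that $w=(1-zF')\psi/(z\psi')$. If (9) holds at $a=0$, it follows that $w$ and $F^\#$ are holomorphic at $0$, with $w(0)=1/\gamma$.

**Lemma 6.** *Let $\Omega$ be admissible.*

(a) *If $w(a)=0$ for some nonzero $a\in\Omega\cap\mathbb D$, then $F$ is rational and $\nu\{a\}=0$.*

(b) *If $\Omega$ contains a punctured neighbourhood of $0$, then $F$ is rational.*

*Proof.* In (b) we may assume that (a) does not apply, and we set $a=0$. In both cases (9) holds at $a$, and $F^\#$ is holomorphic there.

Join $a$ to the boundary arc of Lemma 5 by a simple smooth arc whose interior lies in $(\Omega\cap\mathbb D)\setminus\Sigma$. Adding its reflection gives an arc $\Gamma$ from $a$ to $a^*$ in the Riemann sphere. Let $x$ range over a small closed disc disjoint from $\overline{\mathbb D}\cup\Gamma$. Put
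$$\Psi(y)=\int\frac{E_x(z)\,d\nu(z)}{\bar y-\bar z}.$$

Near the crossing point on $\mathbb T$, the function $\Psi$ is continuous. Outside $\overline{\mathbb D}$ it equals $y^*/(x-y^*)$, by (4). Inside, $\partial\Psi=E_x|h|^2$. Consequently, for $y\in\mathbb D$ near $\Gamma$,
$$\Psi(y)=\overline{h(y)}\int_{y^*}^yE_xh\,dz+\frac{y^*}{x-y^*}.$$
Indeed, the difference of the two sides is antiholomorphic and vanishes on an arc of $\mathbb T$.

Near $a$, the function $\overline{h(y)}\int_a^yE_xh\,dz$ is single-valued and $O(|y-a|^{2\gamma-1})$. Its distributional $\partial$-derivative is therefore $E_x|h|^2$. Subtract it from $\Psi$, apply Weyl's lemma, and put $\eta=y^*$. We find that
$$h^\#(\eta)\int_a^\eta E_xh\,dz+\frac{\nu\{a\}E_x(a)}{1/\eta-\bar a}\quad\text{is holomorphic at }\eta=a^*.\tag{10}$$

Continue (10) once around a small circle $C$ about $a^*$, starting at $\eta_0\in\Gamma$. This multiplies $h^\#$ by a constant $\tau$, and $h$ by $\tau^{-1}$. Hence $\ell(E_x)=0$, where
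$$\ell(f)=(\tau-1)\int_a^{\eta_0}fh\,dz+\tau\int_Cfh\,dz.$$
The value of $\ell$ does not change as $C$ shrinks. So $\ell(k_x)$ and $\ell(l_x)$ are holomorphic for $x\notin\Gamma$.

We claim that $\ell(k_x)\not\equiv0$.

- If $\tau\ne1$, its jump across $\Gamma$ is a nonzero multiple of $\psi'=\psi(1-zF')/(zw)$, which is not identically zero.
- If $\tau=1$, then $\gamma$ is a positive integer and $\psi=1/(w\psi^\#)$ has a pole at $a^*$. Then $\ell(k_x)$ is a nonzero multiple of the derivative of its principal part.

Thus $F^\#(x)=-\ell(l_x)/\ell(k_x)$ on our small disc, and hence on the connected set $\Omega\setminus\Gamma$. The left side is meromorphic near $\Gamma$, and the right side is meromorphic off $\Gamma$. So $F^\#$ is rational.

Finally, suppose $a\ne0$ and $\nu\{a\}>0$. Divide (10) by $h^\#$ and differentiate. This gives
$$E_x(\eta)h(\eta)(\eta-a^*)^{\gamma+1}\longrightarrow cE_x(a)\qquad(\eta\to a^*),$$
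with $c\ne0$ independent of $x$. So $E_x(a)$ and $E_x(a^*)$ are proportional as functions of $x$. Both are asymptotic to $1/x$ at infinity, so they are equal. Hence
$$F^\#(x)\Big(\frac a{(x-a)^2}-\frac{a^*}{(x-a^*)^2}\Big)$$
has poles only at $a$ and $a^*$. The finite zeros of the bracket lie on $\mathbb T$. But $F^\#$ has no pole at $a$ or in $|x|\ge1$. So $F^\#$ has no poles and is constant, which contradicts $w(a)=0$. ∎

We record one more formula. Suppose $\{|x|>\rho\}$ is admissible and $w$ has no zero in $\rho<|z|\le1$. By Lemma 5 and $h=1/(wh^\#)$, both $h$ and $Fh$ are locally holomorphic on $\rho<|z|<1/\rho$.

Let $\rho<r<1$. Let $f$ be meromorphic, with $fh$ locally holomorphic, near $r\le|z|\le1/r$. For entire $q$, Stokes' theorem gives
$$\int_{r<|z|<1}f(z)q(\bar z)\,d\nu=\frac1{2\pi i}\oint_{|y|=r}q(\bar y)\,\overline{h(y)}\Big(\int_{y^*}^yfh\,dz\Big)d\bar y.\tag{11}$$
The inner integral is along the radius. The integrand is single-valued, has $\partial$-derivative $fq(\bar y)|h|^2$, and vanishes on $\mathbb T$.

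**Lemma 7.** *Suppose $F$ is not rational and $F^\#$ is meromorphic on $\{|x|>\rho\}$, where $0\le\rho<1$. Then this domain is admissible, and $w$ has no zero in $\rho<|z|\le1$.*

*Proof.* Let $R_*\in[\rho,1]$ be the least radius such that (7) holds on $|x|>R_*$. By Proposition 4 and Lemma 6, $w$ has no zero on $\mathbb T$ or in $R_*<|z|<1$. It remains to show that $R_*=\rho$.

Suppose not, and fix $\rho<r<s<R_*$. If $R_*=1$, put $R=1$. Otherwise choose $R\in(R_*,1)$ with $sR<R_*^2$.

Let $P$ be the minimal polynomial clearing the poles of $F^\#$ in $|x|\ge r$, and put $f_j=Pz^j$. By (3), on $r<|z|<1$,
$$Gf_j=Lf_j-zH_j',\qquad H_j(z)=\frac1{2\pi i}\oint_{|x|=r}\frac{F^\#(x)f_j(x)}{z-x}\,dx.$$
Here $H_j=O(r^j)$ locally uniformly on $|z|>r$. By the maximum principle, $Gf_j=O((j+1)s^j)$ on $|z|\le s$.

Choose a smooth $\chi$ that vanishes near $|z|\le r$ and equals $1$ on $|z|\ge s$. Consider the compactly supported distribution
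$$\Lambda(\varphi)=\int L(P\chi\varphi)\,d\nu-\int P\chi\varphi\,dm.$$
By (2),
$$\Lambda(z^j\bar z^k)=\int\chi\,zH_j'\,\bar z^k\,d\nu+O\big((j+1)s^{j+k}\big).$$
The integral is $O(r^jR^k)$. This is immediate on $|z|\le R$, and follows from (11) on $R<|z|<1$. Thus
$$\Lambda(z^j\bar z^k)=O\big((j+1)s^jR^k\big).$$

For fixed $i\ge0$, push $z^i\Lambda$ or $\bar z^i\Lambda$ forward under $z\mapsto|z|^2$. The $k$-th moment of the resulting distribution is $O((k+1)(sR)^k)$. By the Paley–Wiener theorem, that distribution vanishes on $(sR,\infty)$.

So all angular Fourier coefficients of $\Lambda$ vanish on $|z|>\sqrt{sR}$, and (7) holds there. This contradicts $\sqrt{sR}<R_*$. ∎

## 5. Rationality

**Theorem 8.** *$F$ is rational.*

Suppose it is not. The function $f=S1$ satisfies $Gf=z$ and $\hat f(n)=\int z\bar z^n\,d\nu$. It is nonconstant, since $\hat f(1)=\|S1\|^2>0$. Put
$$\rho=\limsup_n|\hat f(n)|^{1/n}\le1.$$

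If $\rho<1$, then (3) gives $zFf'=z-f-z(P_+(F^\#f))'$. So $F$ is meromorphic on $|z|<1/\rho$, and Lemma 7 applies. Lemma 6(b) then excludes $\rho=0$.

Hence $0<\rho\le1$. After a rotation, we may assume that $\eta=\rho$ is a singular point of $\sum_n\hat f(n)\eta^{-n-1}$. We shall continue $F^\#$ to all of $\mathbb D$ except a discrete set.

### Step 1. Two families of functionals

For $x\in\mathbb C$, let $I_x^j$ be the space of entire functions $q(\xi)$ divisible by $(\xi-\bar x)^j$. For $q\in I_x^3$, define
$$A_x(q)=\int k_x(z)q(\bar z)\,d\nu,\qquad B_x(q)=\int l_x(z)q(\bar z)\,d\nu-\int\frac{q(\bar z)}{x-z}\,dm.$$
For $|x|\le2$, both are bounded by a constant times $\max_{|\xi|\le3}|q|$. For fixed entire $q$, their values on $(\xi-\bar x)^jq$ are continuous in $x$ when $j=3$, and $C^1$ when $j=4$.

Let $F^\#$ be meromorphic on a domain $\Omega\supset\{|x|>1\}$. We claim that (7) is equivalent to
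$$B_x+F^\#(x)A_x=0\ \text{ on }I_x^3,\quad\text{for every }x\in\Omega\text{ that is not a pole}.\tag{12}$$

To see this, define distributions
$$u(\varphi)=\int z\,\partial\varphi\,d\nu,\qquad v(\varphi)=\int(\varphi+zF\,\partial\varphi)\,d\nu-\int\varphi\,dm.$$
Equation (7) says that $v+F^\#u=0$ after clearing poles locally. The function $x\mapsto A_x((\xi-\bar x)^3q)$ is the convolution of $q(\bar z)u$ with $-\bar z^3/z$, and likewise for $B$ and $v$. Clearing poles in (12) and applying $\bar\partial^4$ therefore gives (7).

Conversely, (7) makes
$$(q(\bar z)v)*z^{-1}+F^\#\cdot\big((q(\bar z)u)*z^{-1}\big)$$
holomorphic off the poles. By (4) it vanishes for $|x|>1$, so it vanishes identically. Apply this to $q,\xi q,\xi^2q,\xi^3q$ and expand $(\xi-\bar x)^3$ to get (12).

Call $x$ *dependent* if $A_x$ and $B_x$ are linearly dependent on $I_x^3$. The dependent points form a closed set. By (4), Lemma 7 and (12), it contains $\{|x|\ge\rho\}$. Steps 2 and 3 show that it is all of $\mathbb C$.

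### Step 2. Exponentially accurate relations

Let $K$ be the closed $\varepsilon_0$-neighbourhood of the segment $[\rho,1/\rho]$, for any small $\varepsilon_0>0$. Along a subsequence of integers $n$, we construct holomorphic functions $a_n,b_n$ on $\mathbb C\setminus K$ such that:

1. $|a_n|+|b_n|\le e^{o(n)}$ locally uniformly;
2. $\max|a_n|\ge e^{-o(n)}$ on every closed disc in $\mathbb C\setminus K$;
3. $b_n+F^\#a_n$ decays exponentially on each compact subset of $\{|x|>\rho\}\setminus K$ that contains no pole.

Put $q_n(\xi)=\big((1+\xi)/(1+\rho)\big)^n$. For large $\eta$,
$$\sum_n\hat f(n)\eta^{-n-1}=\int\frac{z\,d\nu}{\eta-\bar z}=\sum_n\frac{(1+\rho)^n}{(1+\eta)^{n+1}}\int zq_n(\bar z)\,d\nu.$$
Since $\rho$ is a singular point, $\big|\int zq_n(\bar z)\,d\nu\big|\ge e^{-o(n)}$ along a subsequence.

Consider the integrals $\int\phi(z)q_n(\bar z)\,d\nu$, where $\phi$ is $z$, $k_x$ or $l_x$, and $|x|\ge3/\rho$. If $\rho=1$, set $r=1$. If $\rho<1$, take $r>\rho$ close to $\rho$ and rewrite the part over $|z|>r$ by (11). In either case $q_n$ now occurs only as $q_n(\bar y)$ with $|y|\le r$.

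Fix a small neighbourhood $Y$ of $\rho$ such that $[y,y^*]\subset K$ for $y\in Y$. There is $\delta>0$, independent of $r$ near $\rho$, with
$$|q_n(\bar y)|\le e^{-\delta n}\qquad(|y|\le r,\ y\notin Y).$$
Discard the contributions of $y\notin Y$. What remains is integration against a complex measure $\sigma_n$ on $K$, and
$$\int(1+|F|)\,d|\sigma_n|\le C_r\Big(\frac{1+r}{1+\rho}\Big)^n,\qquad\Big|\int\phi\,q_n(\bar z)\,d\nu-\int\phi\,d\sigma_n\Big|\le C_re^{-\delta n}.$$
If $\rho<1$, let $r=r_n$ decrease to $\rho$ so slowly that $C_{r_n}\le e^{o(n)}$. Define
$$a_n(x)=\int k_x\,d\sigma_n,\qquad b_n(x)=\int l_x\,d\sigma_n.$$

Property 1 is clear. Since $\frac1{2\pi i}\oint xa_n(x)\,dx=\int z\,d\sigma_n$, we have $\max_{|x|=3/\rho}|a_n|\ge e^{-o(n)}$. By (4), $b_n+F^\#a_n$ decays exponentially on $|x|\ge3/\rho$, because $q_n(1/x)$ does.

By the two-constants theorem, holomorphic functions bounded locally by $e^{o(n)}$ on a domain decay exponentially on all compact subsets if they do so on one disc. Applied to $b_n+F^\#a_n$, this gives property 3. Applied to subsequences of $a_n$, it gives property 2.

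### Step 3. Every point is dependent

We test the relations of Step 2 against a Gaussian, as in the FBI transform of microlocal analysis. Fix $x_0$ with $|x_0|<\rho$. Put
$$M=|x_0-\rho|^{-2},\qquad\omega(x)=\frac{x-\rho}{x_0-\rho}\exp\Big(-\frac{x-x_0}{x_0-\rho}\Big).$$
Then $\omega(x_0)=1$ and $\omega(\rho)=0$. The inequality $|(1+s)e^{-s}|\le e^{|s|^2/2}$ gives $|\omega(x)|\le e^{M|x-x_0|^2/2}$.

Choose $0<\theta<\min(\rho,|x_0-\rho|)$ so small that $|\omega|\le e^{-24M-1}$ on $|x-\rho|=\theta$. Choose $R\in(\rho,\rho+\theta)$ such that $F^\#$ has no pole on $|x|=R$. Put
$$Q=\{x:\ |x|<R,\ |x-\rho|>\theta\}.$$
Then $x_0\in Q$, and $\overline Q$ misses $[\rho,1/\rho]$. Apply Step 2 with $K$ disjoint from $\overline Q$. Write $V_n=(a_n,b_n)$ and $N=\lfloor\varepsilon n\rfloor$, where $\varepsilon>0$ will be fixed below.

Let $x_n$ maximize $|V_n|\,|\omega|^Ne^{-NM|x-x_0|^2}$ on $\overline Q$. By property 1, this function is at most $e^{o(n)-NM|x-x_0|^2/2}$. By property 2 on small discs about $x_0$, its maximum is at least $e^{-o(n)}$. Hence $x_n\to x_0$ and
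$$c_n:=|V_n(x_n)|^{-1}|\omega(x_n)|^{-N}\le e^{o(n)}.$$

Define
$$\Phi_n(x,t)=2NMc_n\,\omega(x)^N\exp\big(-2NM(x-x_n)(t-\bar x_0)\big).$$
Then
$$\Phi_n(x,\bar x)V_n(x)=2NMe^{-2NM|x-x_n|^2}\,\widetilde V_n(x),$$
where $\widetilde V_n$ is holomorphic and $|\widetilde V_n(x_n)|=1$. Maximality of $x_n$ gives $|\widetilde V_n(x)|\le e^{NM|x-x_n|^2}$ on $\overline Q$.

Pass to a subsequence along which $\widetilde V_n(x_n)$ tends to a unit vector $(\alpha,\beta)$. The measures $\Phi_n(x,\bar x)V_n\,dA$ on $Q$ have total variation at most $2$ and concentrate at $x_0$. By the mean value property on circles about $x_n$, they converge weakly to $(\alpha,\beta)\delta_{x_0}$.

Given an entire function $q$, put
$$\Xi_x(\xi)=q(\xi)\int_\xi^{\bar x}\Phi_n(x,t)(\xi-t)^3\,dt\in I_x^4,\qquad J_n(x)=a_n(x)B_x(\Xi_x)-b_n(x)A_x(\Xi_x).$$
The function $J_n$ is $C^1$, and
$$\bar\partial J_n=\Phi_n(x,\bar x)\,(a_nB_x-b_nA_x)\big((\xi-\bar x)^3q\big).$$
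Therefore
$$\int_Q\bar\partial J_n\,dA\longrightarrow(\alpha B_{x_0}-\beta A_{x_0})\big((\xi-\bar x_0)^3q\big).\tag{13}$$

For $x\in\overline Q$ and large $n$, we have
$$\max_{|\xi|\le3}|\Xi_x(\xi)|\le e^{o(n)}\big(e^{24M}|\omega(x)|\big)^N.$$
On the part of $\partial Q$ where $|x-\rho|=\theta$, this gives $|J_n|\le e^{o(n)-N}$. On the part where $|x|=R$, (12) gives
$$J_n=-(b_n+F^\#a_n)A_x(\Xi_x).$$
By property 3, this tends to zero uniformly if $\varepsilon$ is small enough. Such a choice is legitimate, since $Q$, $a_n$ and $b_n$ do not depend on $\varepsilon$.

By Stokes' theorem, the limit in (13) is zero for every $q$. So $x_0$ is dependent.

### Step 4. Continuation of $F^\#$

Let $Z$ be the closed set of points $x$ where both $A_x$ and $B_x$ vanish on $I_x^4$. Near a point outside $Z$, choose $q$ such that
$$(A,B)(x)=(A_x,B_x)\big((\xi-\bar x)^4q\big)\ne0.$$
By dependence, $\bar\partial(A,B)=-4(A_x,B_x)((\xi-\bar x)^3q)$ is parallel to $(A,B)$.

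Thus $-B/A$ is a holomorphic map from $\mathbb C\setminus Z$ to the Riemann sphere. By dependence again, it does not depend on $q$. For $|x|>1$ it equals $F^\#$.

*$Z$ does not contain $\mathbb T$.* For $j\ge0$, consider
$$x\longmapsto\int k_x(z)(\bar z-1/x)^4\bar z^j\,d\nu.$$
This function is holomorphic on $|x|>1$ and vanishes at infinity. It is continuous on $|x|\ge1$, because $|\bar z-1/x|\le|x-z|$ there. If $\mathbb T\subset Z$, it vanishes on $\mathbb T$, hence identically. Its $x^{-2}$ coefficient is $\hat f(j+4)$. So $f$ would be a polynomial, contrary to $\rho>0$.

*$Z$ has no accumulation point in $\mathbb D$.* Suppose distinct points $x_j\in Z$ tend to $x_0\in\mathbb D$, so that $x_0\in Z$. For $|x|<1$, the $m$-integral in $B_x$ is zero. Test $A$ and $B$ at $x_j$ and $x_0$ on $(\xi-\bar x_j)^4(\xi-\bar x_0)^4q$, and take difference quotients. The four functions
$$k_x,\quad\partial_xk_x,\quad l_x,\quad\partial_xl_x\qquad(\text{at }x=x_0)$$
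then have zero $\nu$-integral against $\overline{(z-x_0)^8g}$, for every polynomial $g$.

They have poles of order at most three at $x_0$. So a nontrivial linear combination $e$ of them is holomorphic in $\mathbb D$. Write $e=r_1F+r_2$, where $r_2$ is rational and $r_1$ is the combination of $k_x,\partial_xk_x$ with the coefficients of $l_x,\partial_xl_x$. Every nontrivial combination of $k_x,\partial_xk_x$ has a pole at $x_0$. So $e$ must involve $l_x$ or $\partial_xl_x$, and $r_1$ has a pole at $x_0$.

Since $(z-x_0)^3e\in\mathcal H$, the division property in Section 2 gives $e\in\mathcal H$. Write $e=Gf_0$. By (2), $f_0$ is orthogonal to $(z-x_0)^8H^2$ in $H^2$. Hence $f_0$ is rational, with no pole in $\overline{\mathbb D}$. By (3), $(r_1-zf_0')F$ is rational. The first factor has a pole at $x_0$, so it is not zero. Then $F$ is rational, contrary to assumption.

It follows that $\Omega=(\mathbb C\setminus Z)\cup\{|x|>1\}$ is a domain containing all of $\mathbb D$ except a discrete set. The function $F^\#$ continues meromorphically to $\Omega$ and satisfies (12). So $\Omega$ is admissible, and Lemma 6(b) shows that $F$ is rational. This contradiction proves Theorem 8. ∎

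## 6. Proofs of the main results

### Theorem 1: necessity

Suppose $S$ is subnormal and (A) fails. By Theorem 8 and Proposition 4, $F$ is rational, has no pole on $\mathbb T$, and $w>0$ there.

Let $P$ be the denominator of $F^\#$, which has degree $d$. For $f\in P\,\mathbb C[z]$, formula (3) reads $Gf=Lf$. So (2) gives (7) for $\varphi=Pz^j\bar z^k$. By polynomial approximation in $C^1$, the whole plane is admissible.

Lemma 5 and (9) give (B1), and $\nu=W\,dA$ off $\Sigma$. By Lemmas 5 and 6, $\nu$ has no atom at a nonzero point of $\Sigma$.

At $0$, the function $F^\#$ is holomorphic and $zwW=O(|z|^{2\gamma-1})$. By (8), $\int L\varphi\,W\,dA=0$ for $\varphi$ supported near $0$. Since $L\varphi(0)=\varphi(0)$, equation (7) gives $\nu\{0\}=0$.

Thus $\nu=W\,dA$. Condition (B2) now follows because $G$ is an isometry into $L^2(\nu)$.

### Theorem 1: sufficiency

Case (A) is [CGR, Theorem 2.4]: $S$ is subnormal for $\mu=c_1\delta_\zeta+c_2\delta_{-\zeta}$ with $c_1,c_2\ge0$.

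Assume (B). By (B1), $W$ is single-valued and integrable. On $\mathbb T$,
$$\partial_\theta\log W=2\operatorname{Re}(iz\kappa)=-\partial_\theta\log w,$$
so $wW=1$ there. A pole of $w$ at $0$ would give $\kappa$ the residue $-1$, so there is none. Hence every pole $a$ of $\kappa$ in $\mathbb D$ is a zero of $zw$, and $zwW=o(|z-a|^{-1})$ near it.

Let $f\in P\,\mathbb C[z]$, and let $g$ be holomorphic near $\overline{\mathbb D}$. By (8) and Stokes' theorem,
$$\int Gf\,\bar g\,W\,dA=\int\partial(zwWf\bar g)\,dA=\int f\bar g\,dm.$$
Take $g=Gf_1$ with $f_1$ a polynomial. The right side is then $\langle f,f_1\rangle$. So the Hermitian form
$$\int Gf\,\overline{Gf_1}\,W\,dA-\langle f,f_1\rangle$$
descends to $\mathbb C[z]/(P)$. This quotient is spanned by $1,\dots,z^{d-1}$, so the form vanishes by (B2).

By density, $\mathcal H$ is isometrically contained in $L^2(W\,dA)$. Hence $S$ is subnormal, with the stated model. ∎

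### Corollary 2

Only the statement on trigonometric polynomials needs comment. A nonconstant real trigonometric polynomial $w$ has a pole at $0$, which violates (B1). ∎

### Degree one and Corollary 3

A strictly positive density with $d=1$ has the form
$$w=c\,\frac{(z-a)(1-\bar az)}{(z-p)(1-\bar pz)},\qquad c>0,\quad a,p\in\mathbb D,\quad a\ne p.$$
Condition (B1) at $0$ requires $0<w(0)<\infty$. After a rotation, therefore, $0<a,p<1$.

Put $\alpha=1/w(0)=p/(ca)$, and let $\gamma-1$ be the residue of $\kappa$ at $a$, which is real. The identity $hh^\#w=1$ determines the exponents of $h$ outside the disc, and gives
$$W=c^{-1}|z|^{2\alpha-2}\,|z-a|^{2\gamma-2}\,|1-az|^{-2\gamma}\,|1-pz|^2.$$
The relation $\kappa(p)=-1/p$ determines $\gamma$:
$$\alpha=\frac{p^2}{1-p^2}+\frac{(1-\gamma)p}{p-a}-\frac{\gamma ap}{1-ap}.\tag{14}$$
By Theorem 1, *$S$ is subnormal if and only if $\gamma>0$ and $\int_{\mathbb D}W\,dA=1$.*

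Now fix $0<a<p<1$. For $\gamma\in(0,1]$, formula (14) defines $\alpha>0$, and hence $c=p/(\alpha a)$. The mass $\int W\,dA$ is continuous in $\gamma$. It tends to infinity as $\gamma\downarrow0$, because of the singularity at $a$.

At $\gamma=1$, write $(1-pz)/(1-az)=\sum t_kz^k$. Then
$$\int W\,dA=\frac ap\sum_{k\ge0}\frac{\alpha\,t_k^2}{k+\alpha}<\frac ap\Big(1+\frac{(p-a)^2}{1-a^2}\Big)<1.$$
The last inequality is equivalent to $ap<1$. By the intermediate value theorem, the mass equals $1$ for some $\gamma\in(0,1)$. ∎
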